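\documentclass{amsart}

\newcommand{\fdim}{\dim^*}
\newcommand{\tpt}{\mathbf{2}+\mathbf{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Removable pairs for fractional dimension]{A short proof of the removable
pair theorem for fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1992 Brightwell and Scheinerman conjectured that from any finite poset with
three or more points one can delete two points and lose at most $1$ in
fractional dimension. In 2014 Bir\'o, Hamburger and P\'or published a proof,
which treats interval orders separately and relies on Fishburn's
characterization of them. This note gives a shorter, self-contained proof. It
keeps their averaging step and replaces everything about interval orders by one
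comparison of two sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimension}
Throughout, $P$ is a finite nonempty poset. Its \emph{dimension}, defined by
Dushnik and Miller \cite{DM}, is the least positive number of linear extensions
whose intersection is $P$. The \emph{Removable Pair Conjecture}, attributed to
Trotter or to Bogart and Trotter, reads as follows.

\begin{conjecture}[see \cite{Tro}]
If $|P|\geq 3$, then two points can be deleted from $P$ so that the dimension
drops by at most $1$.
\end{conjecture}

For $x\in P$ we write
\[
U(x)=\{y: y>x\},\qquad U[x]=\{y: y\geq x\},\qquad D[x]=\{y: y\leq x\}.
\]
An \emph{incomparable pair} is an ordered pair $(x,y)$ with $x\not\leq y$ and
$y\not\leq x$. A linear extension \emph{reverses} it if it puts $x$ above $y$.

\subsection{Fractional dimension}
Let $F=\sum\alpha_L L$ be a formal combination of linear extensions of $P$ with
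nonnegative coefficients. Its \emph{weight} is $\sum\alpha_L$. We say that $F$
\emph{reverses} an incomparable pair if the coefficients of the extensions that
reverse the pair add up to at least $1$. An \emph{f-realizer} is a combination
of weight at least $1$ that reverses all incomparable pairs, and the least
weight of an f-realizer is the \emph{fractional dimension} $\fdim(P)$. (The
condition on the weight matters only for chains, which get their usual value
$1$. In \cite{BHP} the same parameter is defined through critical pairs, which
we do not need.)

Brightwell and Scheinerman \cite{BS} introduced this parameter and posed the
fractional form of the conjecture above. Bir\'o, Hamburger and P\'or \cite{BHP}
proved it in two parts. For an interval order they read off a suitable pair from
an interval representation, with special treatment for antichains and for
isolated points. Any other poset contains two mutually incomparable $2$-element
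chains, a $\tpt$, by Fishburn's theorem \cite{Fis}. There they average two
f-realizers and two linear extensions taken from Bogart \cite{Bog}, and they
check the result on the critical pairs of Rabinovitch and Rival \cite{RR}.

The averaging idea below is theirs. The simplification comes from looking only
at the two lowest points $a_1,a_2$ of an arbitrary linear extension. If $U(a_1)$
and $U(a_2)$ are nested, then $a_1$ and $a_2$ themselves can be deleted. If not,
the two witnesses to this fact complete a $\tpt$. Interval representations,
Fishburn's theorem and the special cases all disappear, and no result from the
literature is assumed.

\subsection{Lifting and stacking}
We use two standard ways of making linear extensions.

Let $S$ be a proper subset of $P$. Any linear extension of $P-S$ extends to one
of $P$: insert the missing points one by one, each directly above the highest of
its predecessors already present, or at the bottom if there is none. Extending,
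in any way, each term of a minimum weight f-realizer of $P-S$ gives a \emph{lift
from $P-S$}. A lift has weight $\fdim(P-S)$ and reverses every incomparable pair
that avoids $S$.

A set $W\subseteq P$ is an \emph{up-set} if $U(x)\subseteq W$ for all $x\in W$.
It \emph{separates} $(x,y)$ if $x\in W$ and $y\notin W$. For example, an
incomparable pair $(x,y)$ is separated by $U[x]$, and also by $P\setminus D[y]$.
To \emph{stack} up-sets $W_1\subseteq\cdots\subseteq W_k$ is to list $P$ as
\[
P\setminus W_k\;<\;W_k\setminus W_{k-1}\;<\;\cdots\;<\;W_2\setminus W_1\;<\;W_1,
\]
with each block ordered by one of its linear extensions. Since the $W_i$ are
up-sets, this is a linear extension of $P$. It reverses every incomparable pair
separated by some $W_i$.

\section{Finding a removable pair}

We begin with the nested case.

\begin{lemma}\label{lem:nested}
Let $|P|\geq 3$, and let $S=\{a_1,a_2\}$ consist of the two lowest points, in
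either order, of a linear extension of $P$. If $U(a_2)\subseteq U(a_1)$, then
$\fdim(P)\leq\fdim(P-S)+1$.
\end{lemma}

\begin{proof}
Form a lift $F$ from $P-S$ by putting $S$ at the bottom of every extension, with
$a_2$ lowest unless $a_1<a_2$ in $P$. As $F$ has weight at least $1$, the only
incomparable pairs it can fail to reverse are the pairs $(a_2,y)$ and the pairs
$(a_1,y)$ with $y\neq a_2$. These are separated, respectively, by the up-sets
\[
U[a_2]\qquad\text{and}\qquad U[a_1]\cup U[a_2]=U[a_1]\cup\{a_2\}.
\]
Stack these two sets to get $L$. Then $F+L$ is an f-realizer of $P$.
\end{proof}

The argument of the lemma is not specific to fractional dimension. It belongs
with the classical removal theorems for ordinary dimension (see
\cite{Hir,Tro}), and no novelty is claimed for it. An extension of the same
shape as $L$ is also used for bipartite posets in \cite{BHPT}. In the next
proof, $L_1$ and $L_2$ are Bogart's extensions \cite{Bog}, and the f-realizer is
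the one from \cite{BHP}.

\begin{theorem}[\cite{BHP}]
If $|P|\geq 3$, then $\fdim(P-S)\geq\fdim(P)-1$ for some $2$-element set
$S\subseteq P$.
\end{theorem}

\begin{proof}
Let $a_1,a_2$ be the two lowest points of a linear extension. If one of
$U(a_1)$, $U(a_2)$ contains the other, apply Lemma~\ref{lem:nested}. Otherwise
pick
\[
b_1\in U(a_1)\setminus U(a_2)\qquad\text{and}\qquad b_2\in U(a_2)\setminus U(a_1).
\]
Then $a_1\not\leq b_2$ (equality would give $a_2<a_1<b_1$), and likewise
$a_2\not\leq b_1$. So each point of the chain $C_1=\{a_1,b_1\}$ is incomparable
to each point of the chain $C_2=\{a_2,b_2\}$.

For $\{i,j\}=\{1,2\}$, let $F_i$ be a lift from $P-\{a_j,b_i\}$, and obtain
$L_i$ by stacking
\[
U[b_i]\subseteq U[a_i]\subseteq P\setminus D[b_j]\subseteq P\setminus D[a_j].
\]
Thus $L_i$ reverses every incomparable pair $(x,y)$ with $x\in C_i$ or
$y\in C_j$.

Each incomparable pair $(x,y)$ is reversed by two of $F_1,F_2,L_1,L_2$. If it
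has no point in $C_1\cup C_2$, take $F_1$ and $F_2$. If it has exactly one, take
a lift for which that point was not deleted, and the appropriate one of
$L_1,L_2$. If it has two, say $x\in C_i$ and $y\in C_j$, take $L_i$ and $F_i$:
the latter reverses $(a_i,b_j)$, and an extension that puts $a_i$ above $b_j$
puts all of $C_i$ above all of $C_j$.

Hence $\frac12(F_1+F_2+L_1+L_2)$ is an f-realizer of $P$, and
\[
\fdim(P)\leq\frac{\fdim(P-\{a_2,b_1\})+\fdim(P-\{a_1,b_2\})}{2}+1.
\]
So one of $\{a_2,b_1\}$ and $\{a_1,b_2\}$ serves as $S$.
\end{proof}

The proof also locates the pair: $S$ always contains $a_1$ or $a_2$. Any two
minimal points can begin a linear extension, so every minimal point of $P$, with
at most one exception, belongs to a set $S$ as in the theorem.

\begin{thebibliography}{9}

\bibitem{BHP}
C.~Bir\'o, P.~Hamburger, and A.~P\'or, \emph{The proof of the removable pair
conjecture for fractional dimension}, Electron. J. Combin. \textbf{21} (2014),
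no.~1, Paper 1.63, arXiv:1312.7332.

\bibitem{BHPT}
C.~Bir\'o, P.~Hamburger, A.~P\'or, and W.~T. Trotter, \emph{Forcing posets with
large dimension to contain large standard examples}, Graphs Combin. \textbf{32}
(2016), 861--880, arXiv:1402.5113.

\bibitem{Bog}
K.~P. Bogart, \emph{Maximal dimensional partially ordered sets I. Hiraguchi's
theorem}, Discrete Math. \textbf{5} (1973), 21--31.

\bibitem{BS}
G.~R. Brightwell and E.~R. Scheinerman, \emph{Fractional dimension of partial
orders}, Order \textbf{9} (1992), 139--158.

\bibitem{DM}
B.~Dushnik and E.~W. Miller, \emph{Partially ordered sets}, Amer. J. Math.
\textbf{63} (1941), 600--610.

\bibitem{Fis}
P.~C. Fishburn, \emph{Intransitive indifference with unequal indifference
intervals}, J. Math. Psych. \textbf{7} (1970), 144--149.

\bibitem{Hir}
T.~Hiraguchi, \emph{On the dimension of orders}, Sci. Rep. Kanazawa Univ.
\textbf{4} (1955), 1--20.

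\bibitem{RR}
I.~Rabinovitch and I.~Rival, \emph{The rank of a distributive lattice}, Discrete
Math. \textbf{25} (1979), 275--279.

\bibitem{Tro}
W.~T. Trotter, \emph{Combinatorics and partially ordered sets: Dimension
theory}, Johns Hopkins University Press, Baltimore, 1992.

\end{thebibliography}

\end{document}
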